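\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ov}{\overline}
\newcommand{\m}{\mathfrak m}
\newcommand{\bb}{\mathfrak b}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\overline{\mathrm e}}
\newcommand{\HH}{\mathrm H}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[The Sally module and syzygies of linear forms]{The Sally module, syzygies of linear forms and the second normal Hilbert coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Masuti, Ozeki, Rossi and Truong described the Sally module of the normal filtration when the second normal Hilbert coefficient exceeds Itoh's lower bound by one, provided that the third coefficient is nonzero or the dimension is at most three. We give one elementary proof of both of their structure theorems. The relevant quotient of the Sally module embeds, by an explicit formula, in a module of polynomials, and the cokernel is torsion-free. In the almost minimal case this forces it to be the module of syzygies of a set of linear forms. The proof does not specialize integral closures or use induction on the dimension, and it needs no hypothesis on the third coefficient.
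\end{abstract}

\maketitle

\section{Introduction}

When a Hilbert coefficient of a filtration is close to its least possible value, one expects the associated graded ring to have a rigid structure. Results of this kind are usually proved by cutting down with superficial elements. For the integral closures of the powers of an ideal this is delicate, because integral closure need not commute with passing to a quotient. It is therefore useful to have arguments that stay in the given ring.

Throughout, $(R,\m)$ is a Cohen--Macaulay local ring of dimension $d\ge 2$ which is analytically unramified and whose residue field $k$ is infinite. We fix an $\m$-primary ideal $I$ and a minimal reduction $J$ of $I$. The \emph{normal Hilbert coefficients} $\e_i(I)$ are defined by
\[
\ell_R(R/\ov{I^{n+1}})=\sum_{i=0}^d(-1)^i\,\e_i(I)\binom{n+d-i}{d-i}\qquad(n\gg0).
\]
Itoh \cite{Itoh92} proved that the integer
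\[
\delta(I):=\e_2(I)-\e_1(I)+\e_0(I)-\ell_R(R/\ov I)
\]
is nonnegative, and that it is zero exactly when the module
\[
C=\bigoplus_{n\ge2}\ov{I^{n+1}}/J^{n-1}\ov{I^2}
\]
vanishes. This module is a quotient of the Sally module of Vasconcelos \cite{V94}, of the kind introduced by Vaz Pinto \cite{VP96}.

The case $\delta(I)=1$ is the subject of the paper \cite{MORT} of Masuti, Ozeki, Rossi and Truong. Let $B=k[X_1,\dots,X_d]$ be the fiber ring of $J$. They showed that $C\cong B(-2)$ if $d=2$ or $\e_3(I)\ne0$, so that the normal associated graded ring $\ov G(I)$ has depth at least $d-1$ \cite[Theorem 3.6]{MORT}. By a separate and longer argument they found the resolution of $C$ when $d=3$ and $\e_3(I)=0$ \cite[Theorem 4.3]{MORT}. Their proofs use Itoh's specialization and vanishing theorems, his inequality $\e_3(I)\ge 0$, the Grothendieck--Serre formula, Serre's condition $(S_2)$ for $C$, and the structure theorem of \cite{MOR} for the first coefficient. Among related work, Kummini and Masuti \cite{KM} studied the vanishing of $\e_3(I)$ through sheaves on $\mathbb P^2$, and Priya and Sahoo \cite{PS} recently considered the analogue of $\delta(I)=1$ for the ordinary powers of an integrally closed ideal.

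In this paper we deduce both theorems of \cite{MORT}, with all their conclusions, from a single statement: \emph{$\delta(I)=1$ if and only if $C$ is isomorphic to the module of syzygies of $c$ independent linear forms of $B$, where $2\le c\le d$} (Theorem \ref{general}). Their first theorem is the case $c=2$ (Theorem \ref{nonzero}), and their second is the case $c=d=3$ (Theorem \ref{zero}). The statement also covers $\e_3(I)=0$ in dimension $d\ge4$.

The main tool is the map
\[
R/J^{n+1}\longrightarrow \HH^d_\m(R)[X_1,\dots,X_d],\qquad
f\longmapsto\sum_{|\beta|=n}\Big[\frac{f}{a_1^{\beta_1+1}\cdots a_d^{\beta_d+1}}\Big]X^\beta ,
\]
where $J=(a_1,\dots,a_d)$. It exhibits $C(1)$ as the module of relations of a torsion-free module generated in degree zero (Proposition \ref{embed}), and a short induction on length then identifies $C$ (Lemma \ref{classify}). None of the ingredients of \cite{MORT} listed above is used. Apart from textbook commutative algebra, we need only two classical theorems of Rees, recalled in Section 2. The Huneke--Itoh intersection theorem for $J$ and the inequality $\delta(I)\ge0$ are obtained along the way.

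\section{Notation and Preliminaries}

We write
\[
F_n=\ov{I^n},\quad G=\ov G(I)=\bigoplus_{n\ge0}F_n/F_{n+1},\quad \e_i=\e_i(I),\quad \lambda=\ell_R(F_2/JF_1).
\]
Let $J=(a_1,\dots,a_d)$, $T=R[Jt]$ and $P=R[X_1,\dots,X_d]$. We regard $T$-modules as $P$-modules through $X_i\mapsto a_it$, so that $B=P/\m P=T/\m T$. For $h\in P$ we put $h(a)=h(a_1,\dots,a_d)$, and for an $R$-module $W$ we put $W[X]=W\otimes_RP$.

\begin{defn}
A form $g\in P$ is \emph{primitive} if one of its coefficients is a unit. A graded $P$-module is \emph{torsion-free} if every primitive form is a nonzerodivisor on it.
\end{defn}

For graded $B$-modules this is the usual notion. It passes to submodules and to extensions. If every element of $W$ is killed by a power of $\m$, then $W[X]$ is torsion-free: reduce to $W$ of finite length and take a composition series.

Let $v(f)=\lim_{j}\ord_J(f^j)/j$ be the asymptotic Samuel function of $J$. It is positive on $\m$ and satisfies
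\[
v(f+f')\ge\min\{v(f),v(f')\},\quad v(ff')\ge v(f)+v(f'),\quad v(f^j)=jv(f).
\]
We use the following results of Rees (see also \cite[\S6.9, \S9.1 and Chapter 10]{HS}).
\begin{itemize}
\item[(R1)] \cite{Rees56} One has $F_n=\{f\mid v(f)\ge n\}$, and the finite values of $v$ lie in $\frac1N\Z$ for some integer $N\ge1$.
\item[(R2)] \cite{Rees61} Since $R$ is analytically unramified, $\bigoplus_{n\ge0}F_nt^n$ is a finite $T$-module. In particular, so is $C$.
\end{itemize}
The associated graded ring of $J$ is $(R/J)[X]$, which is torsion-free. Hence
\begin{equation}\label{additive}
v(g(a)f)=\deg g+v(f)\qquad\text{for $g$ primitive and $f\in R$.}
\end{equation}

Consider the graded ring of $v$ (compare \cite{LT}),
\[
\Gamma=\bigoplus_{\alpha\in\frac1N\Z}\Gamma_\alpha,\qquad \Gamma_\alpha=\{f\mid v(f)\ge\alpha\}/\{f\mid v(f)>\alpha\}.
\]
We have $\Gamma_0=k$, and $\Gamma$ is a $B$-algebra, with $X_i$ acting as the class of $a_i$ in $\Gamma_1$. It has no nonzero homogeneous nilpotents, because $v(f^j)=jv(f)$. It is torsion-free over $B$ by \eqref{additive}. It is finite over $B$, because each of the $N$ summands $\bigoplus_n\Gamma_{\alpha+n}$ with $0\le\alpha<1$ is a subquotient of $\bigoplus_nF_nt^n$.

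\begin{lem}\label{count}
Let $0\le\alpha<1$, and let $\varepsilon\colon\Gamma_\alpha\otimes_kB\to\Gamma$ be the multiplication map. Let $g\in B$ be a form of degree $m\ge1$ in which $X_i^m$ occurs, and let $h\in\Gamma_\alpha\otimes_k B$ be a form with $\deg_{X_i}h<m$. If $\varepsilon(h)\in g\Gamma$, then $h=0$.
\end{lem}

\begin{proof}
We first show that $\varepsilon(h)=0$. Embed $\Gamma$ in a free module $B^r$. Since $\Gamma$ has finitely many homogeneous generators, there is a constant $\kappa$ such that, for every $\alpha'$, the elements of $\Gamma_{\alpha'}$ have coordinates of degree at most $\alpha'+\kappa$. Now $\varepsilon(h)^j$ is a sum of elements of $\Gamma_{j\alpha}$ multiplied by monomials of $X_i$-degree at most $j(m-1)$. So its coordinates have $X_i$-degree at most
\[
j(m-1)+j\alpha+\kappa ,
\]
which is less than $jm$ for large $j$. These coordinates are divisible by $g^j$, so they vanish. Thus $\varepsilon(h)$ is nilpotent, and hence zero.

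It remains to see that $\varepsilon$ is injective. If not, take a nonzero form of least degree in its kernel. Its degree is positive, so for some $i$ it can be written as $h_0+X_ih_1$, with $h_1\neq0$ and $h_0$ free of $X_i$. The first paragraph, applied with $g=X_i$, gives $\varepsilon(h_0)=0$. Then $\varepsilon(h_1)=0$, against minimality.
\end{proof}

\begin{prop}\label{divide}
Let $g\in P$ be a primitive form and $h\in P$ a form of degree $n$. If $h(a)\in g(a)R+F_{n+1}$, then $h\in gP+F_1P$.
\end{prop}

\begin{proof}
We may assume that $m=\deg g\ge1$. As $k$ is infinite, a linear change of the $X_i$, applied also to the $a_i$, makes the coefficient of $X_1^m$ in $g$ a unit. Replacing $h$ by its remainder on division by $g$, we may assume that $\deg_{X_1}h<m$.

Let $\alpha$ be the least value of $v$ on the coefficients of $h$. Suppose that $\alpha<1$. Then $h$ defines a nonzero form $h^*\in\Gamma_\alpha\otimes_kB$, and $\varepsilon(h^*)$ is the class of $h(a)$ in $\Gamma_{n+\alpha}$. By hypothesis this is also the class of some element $g(a)f$, so it lies in $g\Gamma$ by \eqref{additive}. This contradicts Lemma \ref{count}. Hence $\alpha\ge1$, that is, $h\in F_1P$.
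\end{proof}

The choice $g=X_1^{n+1}$ gives
\begin{equation}\label{HI}
J^n\cap F_{n+1}=J^nF_1\qquad(n\ge1).
\end{equation}
This is the intersection theorem of Huneke \cite{H87} and Itoh \cite{Itoh88} in our setting; another proof is due to Hong and Ulrich \cite{HU}.

We next relate $C$ to the Hilbert coefficients. For a finite graded $P$-module $M$ killed by a power of $\m$, write its Hilbert series as $\HS_M(z)=q_M(z)/(1-z)^d$. Put $E_0=R$, $E_1=F_1$ and $E_n=J^{n-2}F_2$ for $n\ge2$, so that $C_n=F_{n+1}/E_{n+1}$. The $T$-modules $G'=\bigoplus_{n\ge0} E_n/E_{n+1}$ and $Y=\bigoplus_{n\ge0} F_n/E_{n+1}$ fit into exact sequences
\begin{equation}\label{two}
0\to G'\to Y\to C(-1)\to0,\qquad 0\to C\to Y\to G\to0 .
\end{equation}
This device is adapted from \cite[Chapter 6]{RV}. The resulting formula for $q_G$ is known \cite[Proposition 2.4]{MOR}, and we include a proof.

\begin{prop}\label{series}
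The module $G'$ is Cohen--Macaulay of dimension $d$, and
\[
q_{G'}=\ell_R(R/F_1)+\big(\e_0-\ell_R(R/F_1)-\lambda\big)z+\lambda z^2,\qquad q_G=q_{G'}+(z-1)q_C .
\]
Consequently
\begin{gather*}
\e_1=\e_0-\ell_R(R/F_1)+\lambda+q_C(1),\qquad \e_2=\lambda+q_C'(1),\\
\delta(I)=q_C'(1)-q_C(1),\qquad \e_i=q_C^{(i-1)}(1)/(i-1)!\quad(3\le i\le d).
\end{gather*}
\end{prop}

\begin{proof}
Since $J^n\subseteq E_n\subseteq F_n$, the module $G'$ has dimension $d$ and multiplicity $\e_0=\ell_R(R/J)$. Moreover
\[
G'/(X_1,\dots,X_d)G'=R/F_1\ \oplus\ F_1/(J+F_2)\ \oplus\ F_2/JF_1 ,
\]
and $F_2/JF_1\cong(J+F_2)/J$ by \eqref{HI}. So this quotient also has length $\ell_R(R/J)$. Therefore $G'$ is Cohen--Macaulay, and $q_{G'}$ is the Hilbert series of the quotient. The rest follows from \eqref{two} and $\e_i=q_G^{(i)}(1)/i!$.
\end{proof}

\section{The structure of the Sally module when $\delta(I)\le1$}

Let $H=\HH^d_\m(R)$. For $\beta\in\mathbb N^d$ let $\eta_\beta\in H$ be the \v Cech class of $1/(a_1^{\beta_1+1}\cdots a_d^{\beta_d+1})$. Then $a^\gamma\eta_\beta=\eta_{\beta-\gamma}$ if $\beta-\gamma\in\mathbb N^d$, and $a^\gamma\eta_\beta=0$ otherwise. Also $R\eta_0\cong R/J$, since the $a_i$ form a regular sequence. Let $D=\bigoplus_{n\ge0}R/J^{n+1}$, where $X_i\colon D_n\to D_{n+1}$ is multiplication by $a_i$. These rules show that
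\[
\theta\colon D\to H[X],\qquad \theta(f)=\sum_{|\beta|=n}f\eta_\beta X^\beta\quad(f\in D_n),
\]
is a well-defined map of graded $P$-modules. Its injectivity amounts to the parametric decomposition of $J^{n+1}$ due to Heinzer, Ratliff and Shah \cite{HRS}. We need slightly more.

\begin{lem}\label{theta}
The map $\theta$ is injective and its cokernel is torsion-free.
\end{lem}

\begin{proof}
We claim that if $g$ is primitive, $f\in D_n$ and $\theta(f)\in gH[X]$, then $f\in gD$. Injectivity follows by taking $\deg g>n$, and the second assertion follows because $H[X]$ is torsion-free.

Suppose that $f$ is the class of $\varphi(a)$, where $\varphi$ is a form of degree $j\le n$. For every $\gamma\in\mathbb N^d$ with $|\gamma|=n-j$ we have
\[
X^\gamma\varphi\,\eta_0=a^\gamma\theta(f)\in gH[X].
\]
Since $(H/R\eta_0)[X]$ is torsion-free, this element lies in $g\,(R\eta_0)[X]$. Thus all the $X^\gamma$ kill the image of $\varphi$ in $(R/J)[X]/(g)$. That ring is zero or Cohen--Macaulay of dimension $d-1\ge1$, so $\varphi\in gP+JP$. After subtracting an element of $gD$, we may therefore represent $f$ by an element of $J^{j+1}$. Repeating this for $j=0,1,\dots,n$ proves the claim.
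\end{proof}

For a graded $P$-module $M$, let $K(M)$ be the kernel of the multiplication map $M_0[X]\to M$.

\begin{prop}\label{embed}
There is a torsion-free graded $P$-module $Q$, generated by $Q_0$ and with $\ell_R(Q_0)<\infty$, such that $C(1)\cong K(Q)$. In particular, $C$ is torsion-free.
\end{prop}

\begin{proof}
Let $D'=\bigoplus_{n\ge0}(J^{n+1}+F_{n+2})/J^{n+1}\subseteq D$. We check that $D/D'$ is torsion-free. Let $g$ be primitive of degree $m$, and suppose that $g(a)f\equiv h(a)$ modulo $F_{n+m+2}$, where $h$ is a form of degree $n+m+1$. By Proposition \ref{divide}, $h\in g\psi+F_1P$ for a form $\psi$ of degree $n+1$. Then $g(a)(f-\psi(a))\in F_{n+m+2}$, and \eqref{additive} gives $f\in J^{n+1}+F_{n+2}$, as required. Together with Lemma \ref{theta}, this shows that $H[X]/\theta(D')$ is torsion-free.

By \eqref{HI}, $J^{n+1}\cap F_{n+2}\subseteq J^nF_2$, and so
\[
D'/PD'_0\cong\bigoplus_{n\ge0}F_{n+2}/J^nF_2=C(1).
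\]
Put $U=\theta(D_0')\subseteq H$. Then $\theta(PD'_0)=U[X]$, so $\theta$ induces an embedding $C(1)\subseteq (H/U)[X]$ with torsion-free cokernel. As $C$ is finitely generated, $C(1)\subseteq W[X]$ for a submodule $W\subseteq H/U$ of finite length. Take $Q=W[X]/C(1)$, and note that $Q_0=W$ because $C_1=0$.
\end{proof}

Given linearly independent linear forms $y_1,\dots,y_c\in B$, let $Z_c$ be their module of syzygies, defined by the exact sequence
\begin{equation}\label{syz}
0\to Z_c\to B(-1)^{\oplus c}\to B\to B/(y_1,\dots,y_c)\to0 .
\end{equation}
We suppress the forms from the notation. Thus $Z_1=0$, $Z_2\cong B(-2)$ and
\begin{equation}\label{qZ}
q_{Z_c}=(1-z)^c+cz-1 .
\end{equation}

Put $\sigma(M)=-q_M'(1)$. This number is additive on exact sequences, and it vanishes on $W[X]$ when $W$ has finite length. It plays the role of a first Chern class, and the next lemma is a version, with Artinian coefficients, of the familiar description of globally generated sheaves with $c_1\le1$ on projective space. Rank one modules are handled as in the work of Goto, Nishida and Ozeki \cite{GNO} and in \cite{MOR}.

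\begin{lem}\label{classify}
Let $Q$ be a torsion-free graded $P$-module generated by $Q_0$, with $\ell_R(Q_0)<\infty$. Then $\sigma(Q)\ge0$. If $\sigma(Q)=0$, then $K(Q)=0$. If $\sigma(Q)=1$, then $K(Q)\cong Z_c(1)$ for some $2\le c\le d$.
\end{lem}

\begin{proof}
We use induction on $\ell_R(Q_0)$, the case $Q=0$ being trivial. Choose $0\ne w\in Q_0$ with $\m w=0$, and let
\[
L=\{x\in Q\mid gx\in Pw\text{ for some primitive form }g\},\qquad Q'=Q/L .
\]
Then $Q'$ is torsion-free, and the induction hypothesis applies to it. Since $Q$ is torsion-free, $\m L=0$. So $L$ is a finite torsion-free graded $B$-module of rank one. As $B$ is factorial, $L\cong\bb(s)$, where $s\in\Z$ and $\bb$ is either $B$ or a graded ideal of height at least two. The element $w$ corresponds to a nonzero form of degree $s$ in $\bb$, so $s\ge0$. Since $q_L=z^{-s}(1-q_{B/\bb})$ and $(1-z)^2$ divides $q_{B/\bb}$, we get
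\[
\sigma(Q)=s+\sigma(Q')\ge s\ge0 .
\]
The snake lemma gives an exact sequence
\[
0\to K(L)\to K(Q)\to K(Q')\to L/PL_0 .
\]

If $s=0$, then $L\cong B$. Hence $K(Q)\cong K(Q')$ and $\sigma(Q)=\sigma(Q')$, and we are done by induction.

If $s>0$ and $\sigma(Q)\le1$, then $s=\sigma(Q)=1$ and $\sigma(Q')=0$. Hence $K(Q')=0$, and $K(Q)\cong K(\bb(1))\cong Z_c(1)$, where $y_1,\dots,y_c$ is a basis of $\bb_1$. Finally $K(Q)\ne0$ because $\sigma(Q)\neq0$, so $c\ge2$.
\end{proof}

\begin{thm}\label{general}
We have $\delta(I)\ge0$, and the following hold.
\begin{enumerate}
\item[$(1)$] $\delta(I)=0$ if and only if $C=0$. In that case $G$ is Cohen--Macaulay.
\item[$(2)$] $\delta(I)=1$ if and only if $C\cong Z_c$ as graded $T$-modules, for some $2\le c\le d$. In that case
\[
\e_1=\e_0-\ell_R(R/F_1)+\lambda+c-1,\qquad \e_2=\lambda+c,
\]
and for $3\le i\le d$ the coefficient $\e_i$ is $(-1)^c$ if $i=c+1$ and is $0$ otherwise.
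\end{enumerate}
\end{thm}

\begin{proof}
Let $Q$ be as in Proposition \ref{embed}. The exact sequence $0\to C(1)\to Q_0[X]\to Q\to0$ and Proposition \ref{series} give
\[
\sigma(Q)=-\sigma(C(1))=q_C'(1)-q_C(1)=\delta(I).
\]
So the inequality and both ``only if'' statements are Lemma \ref{classify}. The converses and the values of the $\e_i$ follow from Proposition \ref{series} and \eqref{qZ}. If $C=0$, then $G\cong G'$ by \eqref{two}.
\end{proof}

\section{The Sally module when $\e_3(I)\ne0$}

We can now prove the first main theorem of \cite{MORT}.

\begin{thm}[{\cite[Theorem 3.6]{MORT}}]\label{nonzero}
These four conditions are equivalent.
\begin{enumerate}
\item[$(1)$] $\e_2=\e_1-\e_0+\ell_R(R/\ov I)+1$, and $\e_3\ne0$ in case $d\ge3$.
\item[$(2)$] $\e_2=\ell_R(\ov{I^2}/J\ov I)+2$.
\item[$(3)$] The graded $T$-module $C$ is isomorphic to $B(-2)$.
\item[$(4)$] $\ov{I^3}/J\ov{I^2}$ has length one, and $\ov{I^{n+1}}=J\ov{I^n}$ whenever $n\ge3$.
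\end{enumerate}
They have the following consequences.
\begin{enumerate}
\item[(i)] $\e_1=\e_0-\ell_R(R/\ov I)+\lambda+1$.
\item[(ii)] $\e_3=1$ when $d\ge3$, and $\e_i=0$ when $4\le i\le d$.
\item[(iii)] $(1-z)^d\,\HS_G(z)=\ell_R(R/\ov I)+(\e_0-\ell_R(R/\ov I)-\lambda)z+(\lambda-1)z^2+z^3$.
\item[(iv)] $\depth G\ge d-1$, and $G$ is Cohen--Macaulay exactly when $\ov{I^3}\nsubseteq J$.
\end{enumerate}
\end{thm}

\begin{proof}
In Theorem \ref{general}(2) we have $c=2$ if $d=2$, while for $d\ge3$ we have $c=2$ exactly when $\e_3\ne0$. This gives $(1)\Leftrightarrow(3)\Rightarrow(2)$, as well as (i) and (ii). Assertion (iii) is Proposition \ref{series} with $q_C=z^2$.

$(2)\Rightarrow(3)$. By Proposition \ref{series}, $q_C(1)+\delta(I)=2$. So $C\ne0$, and $\delta(I)\ge1$ by Theorem \ref{general}. Being nonzero and torsion-free, $C$ has dimension $d$, so $q_C(1)\ge1$. Hence $\delta(I)=1$ and $C\cong Z_c$ with $c=\e_2-\lambda=2$.

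$(3)\Leftrightarrow(4)$. We have $C/(X_1,\dots,X_d)C=\bigoplus_{n\ge2}F_{n+1}/JF_n$. So (4) says that $C$ is a nonzero quotient of $B(-2)$. Since $C$ is torsion-free, this is equivalent to (3).

(iv). The modules $G'$ and $C$ have depth $d$. By \eqref{two}, $\depth Y=d$ and $\depth G\ge d-1$. The Valabrega--Valla criterion \cite[Theorem 1.1]{RV} says that $G$ is Cohen--Macaulay if and only if $J\cap F_{n+1}=JF_n$ for all $n\ge0$. This equality is trivial for $n=0$, holds for $n=1$ by \eqref{HI}, and holds for $n\ge3$ by (4). As $F_3/JF_2$ has length one, it holds for $n=2$ exactly when $F_3\nsubseteq J$.
\end{proof}

\section{The Sally module when $\e_3(I)=0$}

The second main theorem of \cite{MORT} is read off from the Koszul complex on three variables. Below, $\HH^i$ denotes local cohomology with support in the graded maximal ideal, and $\mathrm a_i(M)=\sup\{n\mid \HH^i(M)_n\ne0\}$.

\begin{thm}[{\cite[Theorem 4.3]{MORT}}]\label{zero}
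For $d=3$, these three conditions are equivalent.
\begin{enumerate}
\item[$(1)$] $\e_2=\e_1-\e_0+\ell_R(R/\ov I)+1$ and $\e_3=0$.
\item[$(2)$] The graded $T$-module $C$ fits into an exact sequence
\[0\to B(-3)\to B(-2)^{\oplus3}\to C\to0.\]
\item[$(3)$] The graded $T$-module $C$ fits into an exact sequence
\[0\to B(-2)^{\oplus2}\to C\to (B/(a_1t))(-2)\to0.\]
\end{enumerate}
They have the following consequences.
\begin{enumerate}
\item[(i)] $\m C=0$, $\rank_BC=2$ and $\depth_TC=2$.
\item[(ii)] $\ov{I^3}/J\ov{I^2}\cong k^3$, and $\ov{I^{n+1}}=J\ov{I^n}$ whenever $n\ge3$.
\item[(iii)] $\e_1=\e_0-\ell_R(R/\ov I)+\lambda+2$ and $\e_2=\lambda+3$.
\item[(iv)] $(1-z)^3\,\HS_G(z)=\ell_R(R/\ov I)+(\e_0-\ell_R(R/\ov I)-\lambda)z+(\lambda-3)z^2+4z^3-z^4$.
\item[(v)] $\depth G=1$, the module $\HH^1(G)$ has length one and lies in degree $0$, $\mathrm a_2(G)=1$ and $\mathrm a_3(G)\le-1$.
\item[(vi)] For every $s\ge2$ the ring $\ov G(I^s)$ is Cohen--Macaulay.
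\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{general}, (1) means that $C\cong Z_3$. The three linear forms span $B_1$, so we may take them to be $X_1,X_2,X_3$. By the Koszul complex, $Z_3$ has generators $u_1,u_2,u_3$ of degree two and the single relation $X_1u_1+X_2u_2+X_3u_3=0$. This is (2). The submodule $Bu_2+Bu_3$ is free of rank two, with quotient $(B/(X_1))(-2)$. This is (3). Conversely, each of (2) and (3) gives $q_C=3z^2-z^3$, and then (1), (iii) and (iv) follow from Proposition \ref{series}. Assertions (i) and (ii) are immediate from the minimal resolution (2).

(v). From \eqref{syz} we get $\HH^0(C)=\HH^1(C)=0$, $\HH^2(C)\cong k$ and $\mathrm a_3(C)\le-2$. The module $G'$ is Cohen--Macaulay with $\deg q_{G'}\le2$, so $\mathrm a_3(G')\le-1$. The first sequence in \eqref{two} now gives
\[
\HH^0(Y)=\HH^1(Y)=0,\qquad \HH^2(Y)\cong k(-1),\qquad \mathrm a_3(Y)\le-1 .
\]
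The second gives $\HH^0(G)=0$ and an exact sequence
\[
0\to\HH^1(G)\to k\to k(-1)\to\HH^2(G)\to\HH^3(C)\to\HH^3(Y)\to\HH^3(G)\to0 .
\]
The map $k\to k(-1)$ is zero for degree reasons, and (v) follows.

(vi). Let $p(n)$ be the polynomial equal to $\ell_R(R/F_{n+1})$ for large $n$. We have $\sum_n\ell_R(R/F_{n+1})z^n=q_G/(1-z)^4$ with $\deg q_G=4$, so the equality holds for all $n\ge1$. The corresponding polynomial for $I^s$ is $p(s(n+1)-1)$. Its value at $n=-1$ gives $\e_3(I^s)=\e_3(I)=0$. For $s\ge2$, its value at $n=0$ then gives
\[
\e_0(I^s)-\e_1(I^s)+\e_2(I^s)=p(s-1)=\ell_R(R/\ov{I^s}).
\]
Thus $\delta(I^s)=0$, and Theorem \ref{general}(1) applies to $I^s$.
\end{proof}

\begin{rem}
Let $d\ge3$ be arbitrary, with $\delta(I)=1$ and $\e_3=0$, so that $C\cong Z_c$ with $3\le c\le d$. Then $\depth G=d-c+1$. Indeed, $r=\depth C=d-c+2$ is less than $d$, so $\HH^i(Y)$ embeds in $\HH^i(C)(-1)$ for $i\le r$. The composite $C\to Y\to C(-1)$ is zero, because $C$ is generated in degree two and $C_1=0$. Hence \eqref{two} gives $\HH^i(G)=0$ for $i<r-1$ and $\HH^{r-1}(G)\cong\HH^r(C)\ne0$.

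In particular, the hypothesis $\depth G\ge d-2$, under which an extension of Theorem \ref{zero} is announced in \cite[Remark 4.4]{MORT}, singles out $c=3$. Our argument does not decide whether ideals with $c\ge3$ exist.
\end{rem}

\end{document}
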